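\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hmax}{H_{\max}}
\newcommand{\Hmin}{H_{\min}}
\newcommand{\smin}{s_{\min}}
\newcommand{\toP}{\xrightarrow{P}}
\newcommand{\tr}{\operatorname{tr}}

\title{Extreme facet heights of spherical random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest and the largest height of a facet of the convex hull of $n$ independent uniform points on the unit sphere in $\RR^d$ are determined asymptotically, in every regime in which $d\to\infty$. Bonnet and O'Reilly bounded these heights using expected facet numbers. We show that expected facet numbers overestimate the range of the heights by a factor $\sqrt2$ when $n-d\ll d$, overestimate it at both ends when $n-d$ is proportional to $d$, and predict it correctly when $n\gg d$. The constants are explicit in the first and the last case. In the proportional case the rescaled heights fill a deterministic interval, which is described by the free energy of the spherical perceptron.
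\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about the facets of high-dimensional random polytopes comes from integral formulas for expected values. For points on a sphere such formulas go back to \cite{BMT} and were generalized in \cite{KTZ}. Their behavior in growing dimension was analyzed by Bonnet and O'Reilly \cite{BO}, and the Gaussian case is treated in \cite{BLR}. An expectation which tends to zero rules out facets of a given kind. An expectation which tends to infinity does not show that they exist.

Let $X_1,\dots,X_n$ be independent and uniform on $\mathbb S^{d-1}$, where $n>d$, and let $P_{n,d}$ be their convex hull. The \emph{height} of a facet with outer unit normal $u$ is the value of $\langle\cdot,u\rangle$ on that facet. It may be negative. Write $\mathcal H_{n,d}$ for the set of all facet heights, $\Hmin$ and $\Hmax$ for its extreme elements, and $F_{[a,b]}$ for the expected number of facets with height in $[a,b]$.

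One of the three problems posed in \cite{BO} is to find a tight \textbf{range containing the heights of all the facets}. Theorems 6--8 of that paper give, in each regime, an interval outside of which the expected number of facets tends to zero. In this paper we find the \textbf{actual range} $[\Hmin,\Hmax]$, with matching upper and lower bounds at both ends.

Unless stated otherwise, $d\to\infty$. We write $f\ll g$ for $f=o(g)$, and $f\sim g$ if $f/g\to1$. After passing to a subsequence, one is always in one of the following three regimes. In the \emph{sublinear} regime $n-d\ll d$, the known bound on the heights is $o(d^{-1/2})$, and we obtain the exact order and constant. In the \emph{linear} regime $(n-d)/d\to\rho\in(0,\infty)$, we prove that $\sqrt d\,\mathcal H_{n,d}$ converges to an interval which lies strictly inside the one found in \cite{BO}. In the \emph{fast} regimes $n\gg d$, a single formula for each endpoint covers subexponential, exponential and superexponential growth of $n$.

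These results are laws of large numbers, and we do not determine the fluctuations. In the linear regime the endpoints are characterized variationally and not in closed form. There we use the convergence of the free energy of the spherical perceptron, proved in the recent preprint \cite{OAI}.

The results are stated in Section~\ref{s:range} and compared with the expected number of facets in Section~\ref{s:comp}. Section~\ref{s:related} discusses related work. Section~\ref{s:proofs} contains the proofs, ordered by the growth of $n$.

\section{Range of the heights of the facets}\label{s:range}

Convergence in probability is denoted by $\toP$. We begin with the sublinear regime, which includes the random simplex $n=d+1$.

\begin{theorem}\label{thm:sub}
Assume $1\le n-d\ll d$, and put $L=(n-d)\ln\frac{n}{n-d}$. Then
\[ \frac{d\,\Hmax}{\sqrt L}\toP 1\qquad\text{and}\qquad \frac{d\,\Hmin}{\sqrt L}\toP-1 . \]
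\end{theorem}

For the linear regime we need the following theorem from \cite{OAI}. Let $G_1,\dots,G_n$ be independent standard Gaussian vectors in $\RR^d$, with $n/d\to1+\rho$. For every bounded continuous $\psi:\RR\to\RR$,
\begin{equation}\label{e:pressure}
\frac1d\ln\int_{\mathbb S^{d-1}}\exp\Big(\sum_{i=1}^n\psi(\langle G_i,u\rangle)\Big)\dint u\toP p_\rho(\psi),
\end{equation}
where $\mathrm du$ is the uniform probability measure and the constant $p_\rho(\psi)$ is given by a variational formula. Since $\psi$ is bounded, changing $n$ by $o(d)$ does not affect this limit. For $\lambda\in\NN$ and $r\in\RR$ define
\[ \psi_\lambda(x)=\begin{cases}\max\{1+\lambda x,0\},&x\le0,\\ 1-\lambda\min\{x,1\},&x\ge0,\end{cases}
\qquad M_\rho(r,\lambda)=\lim_{\beta\to\infty}\frac1\beta\,p_\rho\big(\beta\psi_\lambda(\cdot-r)\big). \]
The function $\psi_\lambda$ rewards points on a hyperplane and penalizes points beyond it.

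\begin{theorem}\label{thm:lin}
Assume $(n-d)/d\to\rho\in(0,\infty)$. The set
\[ \mathcal R_\rho=\{r\in\RR: M_\rho(r,\lambda)\ge1\text{ for all }\lambda\in\NN\} \]
is a nonempty compact interval $[r_-(\rho),r_+(\rho)]$, and $\sqrt d\,\mathcal H_{n,d}\toP\mathcal R_\rho$ in the Hausdorff metric. In particular,
\[ \sqrt d\,\Hmin\toP r_-(\rho)\qquad\text{and}\qquad\sqrt d\,\Hmax\toP r_+(\rho). \]
The set of facet heights of the convex hull of $G_1,\dots,G_n$ has the same limit $\mathcal R_\rho$.
\end{theorem}

\begin{rem}
We use \eqref{e:pressure} only to know that the quantities $M_n(r,\lambda)$ of Lemma~\ref{l:ground} converge. They are bounded, Lipschitz in $r$ and concentrated, so they converge along subsequences in any case. Without \eqref{e:pressure}, our proof thus still shows that $\sqrt d\,\mathcal H_{n,d}$ is asymptotic to a deterministic sequence of intervals. Theorems~\ref{thm:sub} and~\ref{thm:fast} do not use \eqref{e:pressure}.
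\end{rem}

In the fast regimes we also use the measure $\sigma(h)=\PP(\langle X_1,u\rangle>h)$ of the cap cut off at height $h$.

\begin{theorem}\label{thm:fast}
Assume $n\gg d$ and $d\to\infty$. Then
\[ \frac{n^{d/(d-1)}}{d}\,(1-\Hmax^2)^{\frac{d-1}2}\toP\frac1e
\qquad\text{and}\qquad
\frac{n\,\sigma(\Hmin)}{\frac d2\ln\big(d\,((n/d)^{2/d}-1)\big)}\toP1 . \]
\end{theorem}

\section{Comparison with the expected number of facets}\label{s:comp}

In the sublinear regime, formula \eqref{e:F} below gives $F_{[x\sqrt L/d,\,1]}=e^{(1-x^2/2+o(1))L}$ for fixed $x>0$, and likewise at the lower end. The expected number of facets therefore has its threshold at $x=\sqrt2$, while the facets stop at $x=1$.

In the linear regime, let $\Phi$ be the standard normal distribution function and put
\[ g_\rho(r)=(\rho+1)\ln(\rho+1)-\rho\ln\rho-\frac{r^2}2+\rho\ln\Phi(r). \]
This function is strictly concave and has a positive maximum. Its two zeros $r_\ell<r_u$ are the thresholds for the expected number of facets \cite[Theorems 7 and 10]{BO}. In \cite[Remark 1]{BO} it is observed, using Wendel's theorem, that for $1<\rho<\rho_0\approx3.4$ many facets of negative height are expected although typically there are none. Such a gap occurs for every $\rho$ and at both ends.

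\begin{theorem}\label{thm:strict}
For every $\rho>0$ we have $r_\ell<r_-(\rho)$ and $r_+(\rho)<r_u$.
\end{theorem}

In the fast regimes, \cite[Theorem 8]{BO} confines $(1-h^2)^{(d-1)/2}$, for all $h\in\mathcal H_{n,d}$, between constant multiples of $(d/n)^{(d+1)/(d-1)}$ and $(d/n)\ln^{3/2}(n/d)$. Theorem~\ref{thm:fast} replaces both bounds by asymptotic equivalents. For example, if $\ln n\ll d$, the two extreme values are equivalent to
\[ \frac{d}{en}\qquad\text{and}\qquad\frac dn\sqrt{\pi\ln(n/d)}\,\ln\ln(n/d). \]
The proof shows that, at this precision, they agree with the thresholds for the expected number of facets. The three regimes fit together as follows.

\begin{corollary}\label{cor}
As $\rho\to0$, we have $r_\pm(\rho)\sim\pm\sqrt{\rho\ln(1/\rho)}$. As $\rho\to\infty$,
\[ r_+(\rho)^2=2\ln\rho+2+o(1)\qquad\text{and}\qquad\rho\,\big(1-\Phi(r_-(\rho))\big)\sim\tfrac12\ln\ln\rho . \]
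\end{corollary}

\section{Related results from the literature}\label{s:related}

\subsection{Hausdorff distance and the perceptron}

If $P_{n,d}$ contains the origin, then $\Hmin$ is the minimum of its support function and $1-\Hmin$ is its Hausdorff distance to the unit ball. The support function of high-dimensional Poisson polytopes is studied in \cite{CD}. For Gaussian points, minimizing the support function is the negative perceptron problem. Montanari, Zhong and Zhou \cite{MZZ} found the leading order of its threshold when first $d\to\infty$ with $n/d$ fixed, and then $n/d\to\infty$. The last formula of Corollary~\ref{cor} corresponds to their result. The second half of Theorem~\ref{thm:fast} extends it to all fast regimes, and like theirs its proof uses the second moment method.

A Parisi formula for the ground state of perceptrons with a general potential was conjectured in \cite{MZ}. Further recent work on the limit \eqref{e:pressure} is reviewed in \cite{CM}. Such formulas only detect hyperplanes that are close to about $d$ points and have few points beyond them. A facet needs $d$ points exactly on the hyperplane and none beyond it. Passing from the first notion to the second is the main part of the proof of Theorem~\ref{thm:lin}.

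\subsection{Fixed dimension}

For fixed $d$, the first order behavior of $\Hmin$ is due to Glasauer and Schneider \cite{GS}. See \cite{Son} for a Gumbel limit and \cite{LRSW} for extremal facet areas. The largest height is the analogue of the smallest circumradius in a Delaunay tessellation, studied in \cite{Che}, and a standard Poisson approximation applies to it.

Indeed, let $R=\sqrt{1-h^2}$ satisfy $n^dR^{(d-1)^2}=t$, with $h>0$, so that $nR^{d-1}\to0$. By \eqref{e:F}, the expected number of $d$-subsets spanning a hyperplane at distance at least $h$ from the origin tends to a constant multiple of $t$. The expected number of those that are not facets tends to zero. The expected number of pairs of such subsets sharing $j\in[1,d-1]$ points is $O((nR^{d-1})^{d-j})$. By \cite[Theorem 1]{AGG}, $n^d(1-\Hmax^2)^{(d-1)^2/2}$ therefore has an exponential limit law.

\section{Proofs}\label{s:proofs}

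We write w.h.p.\ for ``with probability tending to one'', and use $O_P$ and $o_P$ in the usual way. The constants $c,C>0$ may change from line to line. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $\one$ is the all-ones vector. A vector is $k$-sparse if it has at most $k$ nonzero coordinates.

The variable $\langle X_1,u\rangle$ has density $c_d(1-x^2)^{(d-3)/2}$, where $c_d=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d-1}2))\sim\sqrt{d/(2\pi)}$. By \cite[Section 6]{BO},
\begin{equation}\label{e:F}
F_{[a,b]}=2\binom nd c_{(d-1)^2+1}\int_a^b(1-h^2)^{\frac{d^2-2d-1}2}(1-\sigma(h))^{n-d}\dint h .
\end{equation}
For $h\ge0$ and $R=\sqrt{1-h^2}$ we have $\sigma(h)=c_dR^{d-1}\int_0^1t^{d-2}(1-R^2t^2)^{-1/2}\dint t$. Hence
\begin{equation}\label{e:cap}
\frac{\sigma(h)}{R^{d-1}}\ \text{ decreases in $h$ and is at most }\frac12,\qquad
\sigma(h)\sim\frac{R^{d-1}}{\sqrt{2\pi dh^2}}\quad\text{if }dh^2\to\infty .
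\end{equation}

For $m\le N$, the singular values of a standard Gaussian $N\times m$ matrix lie within $\sqrt m+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$ \cite{DS}. We use this without further mention. For a standard Gaussian $N\times(N-q)$ matrix, the smallest singular value also satisfies
\begin{equation}\label{e:smin}
\PP(\smin\le\ee\sqrt N)\le\Big(\frac{e\,\ee N}{q+1}\Big)^{q+1},
\end{equation}
see \cite{ChD} and \cite[Proposition A.3]{HMT}. The case of a single column is elementary. If $x^{(q)}$ is obtained from a vector $x$ by setting its $q$ largest coordinates in absolute value to zero, then
\begin{equation}\label{e:split}
|x^{(q)}|\le\|x\|_1/\sqrt{q+1}.
\end{equation}

\subsection{Slow regimes}

Write $X_i=G_i/|G_i|$, where the $G_i$ are the rows of a standard Gaussian $n\times d$ matrix $G$. Put $\ell_i=|G_i|/\sqrt d$, so that $\max_i|\ell_i-1|\toP0$. By general position, almost surely the following holds for all $w\neq0$ and $t\in\RR$:
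\begin{equation}\label{e:crit}
t\ell-Gw\ge0\text{ with at least $d$ zeros}\iff
w\text{ is an outer normal of a facet of height }\frac{t}{\sqrt d\,|w|}.
\end{equation}

\subsubsection{Sublinear regime: Proof of Theorem \ref{thm:sub}}

Put $k=n-d$ and $\Lambda=\ln(n/k)$. Then $L=k\Lambda$, $k\ll L\ll n$ and $\binom nk=e^{L+o(L)}$. Write $GG^\top=U^\top\operatorname{diag}(s_j^2)U$, where $0=s_1=\dots=s_k<s_{k+1}\le\dots\le s_n$ and $U$ is a Haar orthogonal matrix independent of $(s_j)$. Fix a sign $\pm$, and define
\[ t_j=\frac2\pi\sqrt n\,s_j,\qquad y(z)=U(\pm\ell-\sqrt n\,z),\qquad Q(z)=L\sum_{j>k}\frac{y_j(z)^2}{t_j^2}. \]
Call $z\in\RR^n$ \emph{admissible} if it is nonnegative and $k$-sparse and $y_1(z)=\dots=y_k(z)=0$. The last condition means that $\pm\ell-\sqrt nz=Gw$ for some $w$, and then $|w|^2=\sum_{j>k}y_j^2/s_j^2$. By \eqref{e:crit}, admissible vectors correspond to the facets whose height $h$ has the chosen sign, and
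\[ h^2=\frac{\pi^2}{4Q(z)}\cdot\frac L{nd}. \]
We must therefore show that the minimum of $Q$ over admissible vectors tends to $\pi^2/4$. This resembles lossy compression by sparse regression codes \cite{VJT}, with a distortion weighted by the small singular values of $G$. We first locate those.

\begin{lemma}\label{l:sing}
We have $t_{\lceil xL\rceil}/L\toP x$ for every $x>0$, and $\max_{j>k}j/t_j=O_P(1)$.
\end{lemma}

\begin{proof}
For $4k\le x\le n/2$ put $\eta=x^2/n$, $R=(GG^\top+\eta I)^{-1}$ and $N=N(x)=\eta\tr R=\sum_j x^2/(x^2+ns_j^2)$. With derivatives taken in the entries of $G$,
\[ \langle G,RG\rangle=n-N,\qquad \eta\operatorname{div}(RG)=N(N-k)-\eta\tr(G^\top R^2G),\qquad
\eta\langle\nabla N,RG\rangle=-2\eta^2\tr(G^\top R^3G). \]
Both $\eta\tr(G^\top R^2G)$ and $\eta^2\tr(G^\top R^3G)$ lie in $[0,N]$. Let $b=k+1+\eta\in[2,x]$. Gaussian integration by parts in $\eta\,\EE[(N-x)\langle G,RG\rangle]$ gives
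\[ \EE[(N-x)^2(N+x)]\le b\,\EE[N|N-x|]+2\,\EE N\le\tfrac12\EE[N(N-x)^2]+b^2\,\EE N . \]
So $V=\EE(N-x)^2$ satisfies $xV\le b^2(x+\sqrt V)$, which implies
\begin{equation}\label{e:N}
\EE(N(x)-x)^2\le4(k+1+x^2/n)^2 .
\end{equation}
In particular $N(xL)/L\toP x=\int_0^\infty x^2/(x^2+\pi^2t^2/4)\dint t$ for every fixed $x>0$. By the continuity theorem for Stieltjes transforms, $L^{-1}\sum_j\delta_{t_j/L}$ converges vaguely, in probability, to Lebesgue measure on $[0,\infty)$. This is the first claim.

Apply \eqref{e:N} and Chebyshev's inequality at $x=4k,8k,16k,\dots$, and use $N\le n$ for larger $x$. This gives $\sup_{x>0}N(x)/(x+k)=O_P(1)$. Finally $j\le2N(\sqrt ns_j)$ for $j>k$, and $k/(\sqrt ns_{k+1})=O_P(1)$ by \eqref{e:smin}. The second claim follows.
\end{proof}

Let $K$ be a large constant, $M=\lceil KL\rceil$, and let $U_M$ consist of the first $M$ rows of $U$. Call a quantity \emph{negligible} if w.h.p.\ it is at most $\sqrt k\,e^{-c\Lambda}$, for some constant $c>0$.

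\begin{lemma}\label{l:gauss}
\begin{enumerate}
\item[(i)] On an enlarged probability space there are independent standard Gaussian $\xi\in\RR^M$ and $\Gamma\in\RR^{M\times n}$ such that $|{\pm U_M\ell}-\xi|$ and $\sup\{|(\sqrt nU_M-\Gamma)z|: z\text{ is $3L$-sparse},\,|z|\le1\}$ are negligible.
\item[(ii)] The supremum of $L\sum_{j>M}y_j(z)^2/t_j^2$ over $k$-sparse $z$ with $|z|\le1$ is $O_P(1)/K$, uniformly in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the signs of columns of $U$ does not change $\ell_i^2=d^{-1}\sum_js_j^2U_{ji}^2$. The cross terms therefore vanish in the following expectation, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:ell}
\EE\,(U(\ell-\one))_j^2=\sum_i\EE[U_{ji}^2(\ell_i-1)^2]\le C/n .
\end{equation}

(i) By Bartlett's decomposition, $\Gamma_0=\sqrt n\,TU_M$ is standard Gaussian if $\sqrt n\,T$ is an independent lower triangular matrix with independent entries, standard normal below the diagonal and $\chi_{n-j+1}$ on it. We have $\|T-I\|=O_P(\sqrt{L/n})$. By a union bound, $\Gamma_0$ has norm $O_P(\sqrt{L\Lambda})$ on $3L$-sparse vectors. Put $\xi_0=\Gamma_0\one/\sqrt n$, let $\xi_1$ be an independent copy of $\xi_0$, and set
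\[ \xi=\pm\xi_0,\qquad \Gamma=\Gamma_0+(\xi_1-\xi_0)\one^\top/\sqrt n. \]
These are independent and standard Gaussian. With \eqref{e:ell}, both errors are $O_P(L\sqrt{\Lambda/n})=O_P(\sqrt k\,\Lambda^{3/2}e^{-\Lambda/2})$.

(ii) By Lemma~\ref{l:sing} we may replace $t_j$ by $j$. The term $U\ell$ contributes at most $C/K$ in expectation, by \eqref{e:ell}. For a fixed unit vector $z$, the seminorm $(Ln\sum_{j>M}(Uz)_j^2/j^2)^{1/2}$ has mean at most $K^{-1/2}$, and it is a $\sqrt{Ln}/M$-Lipschitz function of the uniform unit vector $Uz$. It thus exceeds $CK^{-1/2}$ with probability at most $e^{-3L}$. Take a union bound over $\frac12$-nets of the unit spheres of the $k$-dimensional coordinate subspaces, which have $\binom nk5^k\le e^{2L}$ points in total.
\end{proof}

For $K$ large, another union bound shows that w.h.p.
\begin{equation}\label{e:rip}
\tfrac12\sqrt M|z|\le|\Gamma z|\le2\sqrt M|z|\qquad\text{for all $2k$-sparse }z .
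\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sub}, lower bound on $Q$]
Put $\omega(x)=(K^{-2}+x^2)^{-1}$ and
\[ Q_K(z)=\frac1L\sum_{j\le M}\omega(j/L)(\xi-\Gamma z)_j^2 . \]
By Lemmas~\ref{l:sing} and~\ref{l:gauss}, uniformly over admissible $z$,
\[ \sqrt{Q(z)}\ge(1-o_P(1))\sqrt{Q_K(z)}-o_P(1)(1+|z|). \]
By \eqref{e:rip}, w.h.p.\ the function $\sqrt{Q_K}$ is $C_K$-Lipschitz on every $k$-dimensional coordinate subspace, and is at least $c_K|z|-C_K$ there. So it is enough to bound $Q_K$ from below on a net of small constant mesh in a bounded set of $k$-sparse vectors. Such a net has $\binom nke^{O(k)}=e^{L+o(L)}$ points.

Let $\lambda=8/\pi^2$. For fixed $z$ with $|z|=t$, a Gaussian integral and the law of large numbers for $\xi$ give
\[ \EE\big[e^{-\lambda LQ_K(z)/2}\,\big|\,\xi\big]=e^{-L(I_K(t)+o_P(1))},\qquad
I_K(t)=\frac12\int_0^K\Big(\ln(1+\lambda t^2\omega)+\frac{\lambda\omega}{1+\lambda t^2\omega}\Big)\dint x, \]
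uniformly for bounded $t$. As $K\to\infty$, the function $I_K(t)$ increases to
\[ \frac{\pi\sqrt\lambda}2\Big(t+\frac1{2t}\Big)\ge2 . \]
Dini's theorem, applied to $\min\{I_K,2\}$ on $[0,\infty]$, shows that $\inf_tI_K(t)\ge2-\delta$ for any given $\delta>0$ and large $K$. By Markov's inequality, $Q_K(z)\le(1-2\delta)\pi^2/4$ has conditional probability at most $e^{-(1+\delta+o_P(1))L}$. A union bound over the net gives $\min Q\ge\pi^2/4-o_P(1)$.
\end{proof}

For the converse we plant a good sparse vector of the optimal norm $t=1/\sqrt2$. Fix $\delta\in(0,1/4)$ and put
\[ q=\lfloor\delta k\rfloor,\qquad k'=k-2q,\qquad b=\frac2\pi(1-4\delta)L,\qquad
v_j=\begin{cases}1-\Lambda^{-10},&j\le k,\\ b^2/(b^2+j^2),&k<j\le M.\end{cases} \]
Fix disjoint subsets of $\{1,\dots,n\}$, namely a set $J'$ of size $\lceil L\rceil$ and $k'$ blocks of size $n'=\lfloor n/(2k)\rfloor$. Let $J$ contain one uniformly chosen element of each block. Given $\xi$ and $J$, let $\tilde\Gamma$ be a standard Gaussian $M\times n$ matrix in which the component $Y=\tilde\Gamma\one_J/\sqrt{k'}$ has been replaced by a vector with independent coordinates of law $\mathcal N(\sqrt2\,v_j\xi_j,\,1-v_j)$.

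\begin{lemma}\label{l:plant}
Conditionally on $\xi$, the matrices $\Gamma$ and $\tilde\Gamma$ can be coupled so that $\|\Gamma-\tilde\Gamma\|$ is negligible.
\end{lemma}

\begin{proof}
Condition on $\xi$. The density of $\tilde\Gamma$ with respect to the law of $\Gamma$ is $W=(n')^{-k'}\sum_Jf_J$, where $f_J$ is the density for a given $J$. We estimate it as in the soft covering bound of \cite{Hay}. Fix $J$, and for $A\subset J$ let $f_A$ be the conditional expectation of $f_J$ given the columns in $A$. Given the columns in $J$, the expectation of $W$ is at most $\sum_{A\subset J}(n')^{-|A|}f_A$. Symmetry, Jensen's inequality and the subadditivity of $x^\delta$ give
\[ \EE W^{1+\delta}=\EE[f_JW^\delta]\le\sum_{A\subset J}(n')^{-\delta|A|}\,\EE f_A^{1+\delta}. \]
Let $\tau=|A|/k'$. Then $f_A$ is the density of $\bigotimes_j\mathcal N(\sqrt{2\tau}\,v_j\xi_j,1-\tau v_j)$ with respect to the standard Gaussian law, evaluated at the normalized sum of the columns in $A$. Hence
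\[ \ln\EE f_A^{1+\delta}=\frac12\sum_{j\le M}\Big(-\delta\ln(1-\tau v_j)-\ln(1+\delta\tau v_j)+\frac{2\delta(1+\delta)\tau v_j^2\xi_j^2}{1+\delta\tau v_j}\Big). \]
The two logarithmic terms are convex in $\tau$ and vanish at $\tau=0$. So the right side is at most
\[ \frac{\delta\tau}2\sum_{j\le M}\Big(-\ln(1-v_j)-v_j+\frac\delta2v_j^2+2(1+\delta)v_j^2\xi_j^2\Big). \]
The indices $j\le k$ contribute $O_P(k\ln\Lambda)=o_P(L)$ to the sum. For $v=b^2/(b^2+x^2)$ we have $\int_0^\infty(-\ln(1-v)-v)\dint x=\pi b/2$ and $\int_0^\infty v^2\dint x=\pi b/4$. Thus w.h.p.\ $\xi$ is such that, for all $A$,
\[ \ln\EE f_A^{1+\delta}\le\delta\tau\big((1+\delta)\pi b/2+o(L)\big)\le\delta(1-\delta)|A|\Lambda . \]
For such $\xi$ we get $\EE W^{1+\delta}\le(1+Ce^{-\delta^2\Lambda})^{k'}$, and so $\EE[W\ln W]\le\delta^{-1}\ln\EE W^{1+\delta}\le ke^{-c\Lambda}$. Talagrand's transportation inequality \cite{Tal} provides a coupling whose expected squared Hilbert--Schmidt distance is at most $2\,\EE[W\ln W]$.
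\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}, upper bound on $Q$]
Let $z^0=\one_J/\sqrt{2k'}$. By Lemmas~\ref{l:gauss} and~\ref{l:plant}, the first $M$ coordinates of $y(z^0)$ agree with $\zeta=\xi-Y/\sqrt2$ up to a vector of negligible norm. The $\zeta_j$ are independent centered normal variables with variances $(1-v_j)^2+(1-v_j)/2$. In particular $L\,\EE\zeta_j^2/j^2\le C/L$ for $j>k$. Apply the second part of Lemma~\ref{l:sing} for $j\le\ee L$ and the first part for $j>\ee L$, and let $\ee\to0$. The law of large numbers gives
\begin{equation}\label{e:dist}
L\sum_{k<j\le M}\frac{y_j(z^0)^2}{t_j^2}\le L\int_0^\infty\Big(\frac{x^2}{(b^2+x^2)^2}+\frac1{2(b^2+x^2)}\Big)\dint x+o_P(1)=\frac{\pi^2}{4(1-4\delta)}+o_P(1).
\end{equation}
The negligible error is harmless because
\begin{equation}\label{e:maxw}
\max_{j>k}L/t_j^2=O_P(\Lambda/k).
\end{equation}

It remains to make $z^0$ admissible. We use $\ell_1$ minimization, with a stability argument familiar from compressed sensing \cite{Woj}. Let $B$ consist of the first $k$ rows of $\sqrt nU$. Write $B_i$ for its columns and $B_S$ for its column submatrices. The vector $a=(y_j(z^0))_{j\le k}$ satisfies $|a|=O_P(\sqrt k\,\Lambda^{-5})$. We claim that w.h.p.
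\begin{enumerate}
\item[(a)] $\|B_{J'}\|\le C\sqrt L$, and $|J'|^{-1}\sum_{i\in J'}\langle B_i,x\rangle_+\ge|x|/4$ for all $x\in\RR^k$;
\item[(b)] $\smin(B_{J\cup S})\ge\sqrt k\,\Lambda^{-2}$ for all $S\subset J'$ with $|S|=q$.
\end{enumerate}
Since the errors in Lemmas~\ref{l:gauss} and~\ref{l:plant} are negligible, it suffices to check this, with slightly better constants, for the first $k$ rows of $\tilde\Gamma$. The columns in $J'$ are standard Gaussian. By symmetrization and contraction, the average in (a) is within $O_P(\sqrt{k/L})$ of $1/\sqrt{2\pi}$, uniformly over unit vectors $x$. For (b), average over $\xi$. Then $Y_1,\dots,Y_k$ are i.i.d.\ centered normal with variance at least $1$, so the submatrix is a standard Gaussian $k\times(k-q)$ matrix times a fixed matrix with $\smin\ge1$. There are at most $(C\Lambda/\delta)^{q+1}$ sets $S$. By \eqref{e:smin}, each fails with probability at most $(C\Lambda^{-2}/\delta)^{q+1}$. This proves the claim.

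Now minimize $\|z_{J'}\|_1$ over the polyhedron of all $z\ge0$ supported in $J\cup J'$ with $B(z-z^0)=a$. By (a), the convex hull of the $B_i$, $i\in J'$, contains the centered ball of radius $1/4$. So the polyhedron is nonempty and the minimum is at most $4|a|$. Let $z$ be a minimizing vertex. It is $k$-sparse, and hence admissible.

Put $x=z-z^0$, and let $S$ index the $q$ largest coordinates of $x_{J'}=z_{J'}$. By \eqref{e:split}, $|x_{J'\setminus S}|\le4|a|/\sqrt{\delta k}$. Since $Bx=a$, properties (a) and (b) give
\[ |x|\le|x_{J'\setminus S}|+\frac{\Lambda^2}{\sqrt k}\big(|a|+C\sqrt L\,|x_{J'\setminus S}|\big)\le\frac{\Lambda^3|a|}{\sqrt k}=O_P(\Lambda^{-2}). \]
By \eqref{e:rip}, it follows that $|\sqrt nU_Mx|^2=O_P(k\Lambda^{-3})$. By \eqref{e:maxw}, the bound \eqref{e:dist} remains true with $z$ in place of $z^0$. As $|z|\le1$ w.h.p., Lemma~\ref{l:gauss}(ii) yields
\[ Q(z)\le\frac{\pi^2}{4(1-4\delta)}+\frac{O_P(1)}K+o_P(1). \]
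Let $K\to\infty$ and $\delta\to0$.
\end{proof}

\subsubsection{Linear regime: Proofs of Theorems \ref{thm:lin} and \ref{thm:strict}}

Here constants may depend on $\rho$ and $r$. W.h.p.\ $\|G\|\le C\sqrt d$. All arguments up to the end of the proof of Theorem~\ref{thm:lin} remain valid with $\ell$ replaced by $\one$, which is the case of the Gaussian polytope. Define
\[ M_n(r,\lambda)=\max_{|u|=1}\frac1d\sum_{i=1}^n\psi_\lambda(\langle G_i,u\rangle-r),\qquad
D_n(r)=\frac1{\sqrt d}\min_{|u|=1}\min_z|r\one-Gu-z|, \]
where $z$ ranges over nonnegative vectors with at least $d$ zeros. The first lemma produces approximate facets, and the next two turn them into exact ones.

\begin{lemma}\label{l:ground}
The limit defining $M_\rho(r,\lambda)$ exists, and $M_n(r,\lambda)\toP M_\rho(r,\lambda)$. If $r\in\mathcal R_\rho$, then $D_n(r)\toP0$.
\end{lemma}

\begin{proof}
W.h.p.\ the function maximized in $M_n$ is $C\lambda$-Lipschitz in $u$. A cap of radius $1/\beta$ has measure at least $(c/\beta)^d$. So the left side of \eqref{e:pressure} for $\psi=\beta\psi_\lambda(\cdot-r)$, divided by $\beta\ge1$, lies between $M_n-C(\lambda+\ln\beta)/\beta$ and $M_n$. This proves the first two assertions.

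Let $r\in\mathcal R_\rho$ and let $\lambda$ be large. W.h.p.\ there is a unit vector $u$ such that the numbers $x_i=\langle G_i,u\rangle-r$ satisfy $\sum_i\psi_\lambda(x_i)\ge(1-1/\lambda)d$. Then $S=\{i:|x_i|<1/\lambda\}$ has at least $(1-1/\lambda)d$ elements, and $\sum_i\min\{(x_i)_+,1\}\le n/\lambda$. Choose a set $V$ of size $\lceil3n/\lambda\rceil$ which contains every $i$ with $x_i>1$ and satisfies $|V\cup S|\ge d$. Put $z_i=0$ on $V\cup S$ and $z_i=(-x_i)_+$ elsewhere. Then
\[ \sum_{i\notin V}(r-\langle G_i,u\rangle-z_i)^2\le2n/\lambda . \]

For a fixed $V$, consider the event that this inequality holds for some unit $u$ and some $z\ge0$ which vanishes on $V$ and has at least $d$ zeros. By symmetry its probability is at least $\frac12\binom n{|V|}^{-1}$. It depends only on the rows outside $V$, and we may choose $u$ as a function of these rows. Then $\sum_{i\in V}(r-\langle G_i,u\rangle)^2\le C|V|$ with conditional probability at least $1/2$. Therefore
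\[ \PP\big(D_n(r)\le C/\sqrt\lambda\big)\ge e^{-Cd(\ln\lambda)/\lambda}. \]
As $D_n(r)$ is a $d^{-1/2}$-Lipschitz function of $G$, Gaussian concentration gives $D_n(r)\le C\sqrt{(\ln\lambda)/\lambda}$ w.h.p. Let $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{l:round}
For $r\in\RR$ and $\theta\in(0,1)$ there are $m\in\NN$, $\delta>0$ and $r'\in[r,r+\theta]$, depending only on $\rho,r,\theta$, for which the following holds w.h.p. Suppose that $|r\ell-Gu-z|\le\delta\sqrt d$ for a unit vector $u$ and a vector $z\ge0$ with at least $(1-\delta)d$ zeros. Then for every $j\le d$ there is $w_j\in\RR^d$ such that
\[ |w_j-u|\le\theta,\qquad|\langle w_j,e_j\rangle|\ge\delta,\qquad r'\ell-Gw_j\ge0\ \text{ with at least $d-m$ zeros.} \]
\end{lemma}

\begin{proof}
We will choose $\gamma$ large, then $\ee$ small, and then $\delta\le\ee$ small. Let $A$ be the restriction of $G$ to $e_j^\perp$. Write $a_i$ for its rows and $A_S$ for its row submatrices. Any $d-1$ rows are linearly independent. W.h.p., for all $j$ simultaneously,
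\begin{enumerate}
\item[(a)] $\smin(A_S^\top)\ge c(\ee)\sqrt d$ if $|S|\le(1-\ee)d$, and $\smin(A_S^\top)\ge c\sqrt d$ if $|S|\le d/2$;
\item[(b)] if $E=\ker A_T$ has dimension $p\ge1$, then at most $Cd/p$ indices $i\notin T$ satisfy $|P_Ea_i|^2<p/2$.
\end{enumerate}
Here $P_E$ is the orthogonal projection onto $E$. Both properties follow by union bounds over at most $d4^n$ choices. For (a) use \eqref{e:smin}. For (b), given $A_T$, the variables $|P_Ea_i|^2$ with $i\notin T$ are independent $\chi^2_p$ variables, and $\PP(\chi^2_p<p/2)\le e^{-p/16}$.

\textbf{Step 1: satisfying all inequalities.} Split $v\in\RR^n$ into its $\lfloor d/2\rfloor$ largest coordinates and the rest. Then (a), \eqref{e:split} and $\|A\|\le C\sqrt d$ give $\sqrt d\,|v|\le C(|A^\top v|+\|v\|_1)$. By duality, every vector of norm at most $\sqrt d$ can be written as $Ax+y$ with $|x|\le C$ and $\|y\|_\infty\le C$.

Choose $u_0=u\pm\delta e_j$ with $|\langle u_0,e_j\rangle|\ge\delta$. Write $r\ell-Gu_0-z=Ax+y$ with $x\in e_j^\perp$ and $|x|,\|y\|_\infty\le C_0\delta$. Put $u_1=u_0+x$ and $r'=r+2C_0\delta$. We call the coordinates of $s(w)=r'\ell-Gw$ the slacks of $w$. They satisfy $z\le s(u_1)\le z+C\delta\one$. All further moves are orthogonal to $e_j$ and keep the slacks nonnegative.

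\textbf{Step 2: producing $\lfloor(1-\ee)d\rfloor$ zeros.} Let $S$ consist of $\lfloor(1-\ee)d\rfloor$ zeros of $z$. Starting from $u_1$ at time $0$, move with the constant velocity of least norm that would bring all slacks in $S$ to zero at time $1$. Whenever a slack outside $S$ is zero, exchange its index with an index in $S$ of positive slack, and recompute the velocity. Stop when all slacks in $S$ vanish.

Each exchange increases the number of zeros in $S$, so there are finitely many exchanges. At time $t$ the slacks in $S$ are at most $(1-t)C\delta$. By (a), the speed is at most $C\delta/c(\ee)$. We reach a point $u_2$ with $|u_2-u|\le C\delta/c(\ee)$ whose set $T_0$ of zero slacks has at least $\lfloor(1-\ee)d\rfloor$ elements. We take $\delta$ so small that $|u_2-u|\le\theta/2$ and $r'\le r+\theta$.

\textbf{Step 3: producing $d-m$ zeros.} This step is a deterministic counterpart of the edge walk of Lovett and Meka \cite{LM}. We may assume $|T_0|<d$. Since $|s(u_2)|\le C\sqrt d$ and $\rho>0$, there is a set $I$ of at least $cd$ indices outside $T_0$ with $s_i(u_2)\le C$. Let $w_j$ maximize
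\[ \Psi(w)=\ln\Big(\frac1d\sum_{i\in I}e^{-\gamma s_i(w)}\Big)-\frac{\gamma^2}{16}|w-u_2|^2 \]
over all $w\in u_2+\ker A_{T_0}$ with $s(w)\ge0$. We have $\Psi(w_j)\ge\Psi(u_2)\ge-C_1\gamma$, where $C_1$ does not depend on $\gamma\ge1$, $\ee$ or $\delta$. Consequently $|w_j-u_2|^2\le C/\gamma$, and the probability weights $\pi_i\propto e^{-\gamma s_i(w_j)}$ on $I$ are at most $e^{C_1\gamma}/d$. Choose $\gamma$ so large that $|w_j-u_2|\le\theta/2$, and let $\ee=e^{-C_1\gamma}/4$.

Let $T$ be the set of zero slacks of $w_j$, $E=\ker A_T$ and $p=\dim E$. If $p=0$, then $|T|\ge d-1$. Otherwise $|T|=d-1-p$, so $|T\setminus T_0|\le\ee d$, and $w_j$ is a local maximum of $\Psi$ on $w_j+E$. The trace of the Hessian on $E$ is thus nonpositive, which means that
\[ \sum_i\pi_i|P_Ea_i|^2-\Big|P_E\sum_i\pi_ia_i\Big|^2\le\frac p8 . \]
By (b), the first term is at least $\frac p2\big(1-e^{C_1\gamma}(\ee+C/p)\big)\ge\frac{3p}8-Ce^{C_1\gamma}$. The second term is at most $\|A\|^2\sum_i\pi_i^2\le Ce^{C_1\gamma}$. Hence $p\le Ce^{C_1\gamma}$, as required.
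\end{proof}

\begin{lemma}\label{l:exact}
If $D_n(r)\toP0$, then the distance from $r$ to $\sqrt d\,\mathcal H_{n,d}$ tends to zero in probability.
\end{lemma}

\begin{proof}
Fix small $\theta,\kappa>0$, and take $m,\delta,r'$ from Lemma~\ref{l:round}. Set aside the last $k$ rows $G'$ of $G$, where $k$ is a large constant chosen below, and let $\ell'$ be the corresponding part of $\ell$. W.h.p.\ the hypothesis of Lemma~\ref{l:round} holds for the first $n-k$ rows. Condition on these rows and choose $w_1,\dots,w_d$ as functions of them. Let $T_j$ be a set of $d-m$ zero slacks of $w_j$, and put
\[ E_j=\{(x,t)\in e_j^\perp\times\RR:\ \langle G_i,x\rangle=t\ell_i\text{ for all }i\in T_j\}. \]
This space has dimension $m$, and $|t|\le C|x|$ on it because $\|G\|\le C\sqrt d$. Let $V_j\subset\RR^d$ be spanned by $w_j$ and the $x$-components of $E_j$.

For a constant $N$, choose successively $j_1,\dots,j_N$ such that $|P_{V_{j_a}}e_{j_b}|^2\le N(m+1)/d$ for $a<b$. This is possible because the span of the earlier spaces has dimension at most $N(m+1)$. The indices are distinct for large $d$, since $|\langle w_j,e_j\rangle|\ge\delta$. Let $G'_a$ be $G'$ with the columns $j_b$, $b>a$, replaced by zero. On $V_{j_a}$, the matrix $G'-G'_a$ has norm $o_P(1)$. With $j=j_a$, define the events
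\begin{align*}
\mathcal A_a&=\{r'\one-G'_aw_j\in[\theta,2\theta]^k\},\\
\mathcal B_a&=\{\|t\one-G'_ax\|_1\ge\tfrac23k|x|\text{ for all }(x,t)\in E_j\}\cap\{|G'_aP_{e_j^\perp}w_j|^2\le4k/\kappa\}.
\end{align*}
A standard normal $Z$ satisfies $\EE|t-Z|\ge\sqrt{2/\pi}>2/3$ for every $t$. By the uniform law of large numbers in dimension $m+1$ and Markov's inequality, we can fix $k$, independently of $N$, so that $\PP(\mathcal B_a)\ge1-3\kappa$ for large $d$.

Neither $\mathcal B_a$ nor the events with smaller index depend on column $j_a$ of $G'$. On the other hand, this column enters $G'_aw_{j_a}$ with a coefficient of absolute value in $[\delta,2]$. So, conditionally on the other columns and on $\mathcal B_a$, the event $\mathcal A_a$ has probability at least some $p_0>0$ which does not depend on $d$ or $N$. Let $f_a$ be the probability that none of the events $\mathcal A_b\cap\mathcal B_b$, $b\le a$, occurs. Then
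\[ f_a\le f_{a-1}-p_0(f_{a-1}-3\kappa), \]
and hence $f_N\le4\kappa$ for large $N$. Thus, with probability at least $1-5\kappa$, there is $j$ such that
\[ r'\ell'-G'w_j\in[0,3\theta]^k\qquad\text{and}\qquad\|t\ell'-G'x\|_1\ge\tfrac12k|x|\ \text{ on }E_j . \]

Consider the polyhedron of all $(w,s)\in(w_j,r')+E_j$ which satisfy all $n$ inequalities $s\ell-Gw\ge0$. It contains $(w_j,r')$. Minimize the sum of the last $k$ slacks over it. A point $(w_j,r')+(x,t)$ of the polyhedron where this sum is at most $3\theta k$ satisfies $k|x|/2\le6\theta k$, so $|x|+|t|\le C\theta$. The minimum is therefore attained at a vertex within distance $C\theta$ of $(w_j,r')$. At this vertex at least $m$ slacks outside $T_j$ vanish. By \eqref{e:crit}, it gives a facet of height $(r+O(\theta))/\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
By \eqref{e:crit} and $\|G\|\le C\sqrt d$, w.h.p.\ $\sqrt d\,\mathcal H_{n,d}\subset[-C,C]$. Recall that $\psi_\lambda(0)=1$ and that $\psi_\lambda\ge0$ on $(-\infty,0]$. So, for bounded $t$, a supporting hyperplane at height $t/\sqrt d$ which contains at least $d-1$ of the points forces
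\begin{equation}\label{e:force}
M_n(r,\lambda)\ge1-C\lambda|t-r|-o_P(1).
\end{equation}
Hence every $r\notin\mathcal R_\rho$ has a neighborhood which w.h.p.\ does not meet $\sqrt d\,\mathcal H_{n,d}$. By Lemmas~\ref{l:ground} and~\ref{l:exact}, every neighborhood of a point of $\mathcal R_\rho$ meets it w.h.p. The set $\mathcal R_\rho$ is closed, as $M_\rho(\cdot,\lambda)$ is Lipschitz. A compactness argument now shows that $\mathcal R_\rho$ is nonempty and compact, and that it is the Hausdorff limit of $\sqrt d\,\mathcal H_{n,d}$.

Finally, let $r$ lie strictly between two points of $\mathcal R_\rho$. The adjacency graph of the facets is connected, so w.h.p.\ there are two adjacent facets with heights on either side of $r/\sqrt d$. Rotating a supporting hyperplane about their common ridge, we find one at height exactly $r/\sqrt d$ which contains $d-1$ points. By \eqref{e:force}, $r\in\mathcal R_\rho$.
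\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
By Theorem~\ref{thm:lin} we may work with the Gaussian polytope. Let $u$ be a unit normal of the affine hull of $G_1,\dots,G_d$, with a random sign. It is determined by the differences of these points and the sign, so it is independent of their sum. Hence $t=\langle G_1,u\rangle$ is $\mathcal N(0,1/d)$. The intensity of the facet heights is therefore
\[ 2\binom nd\sqrt d\,\Phi'(\sqrt d\,t)\,\Phi(t)^{n-d}=e^{dg_\rho(t)+o(d)}, \]
locally uniformly in $t$. This shows $\mathcal R_\rho\subset[r_\ell,r_u]$.

Let $r\in\{r_\ell,r_u\}$, so that $g_\rho(r)=0$ and $g_\rho'(r)\ne0$. Put $\Sigma=G_1+\dots+G_n$. Condition on $u$, on $t$, and on $\langle G_i,u\rangle\le t$ for all $i>d$. The component of $\Sigma$ in $u^\perp$ is still $\mathcal N(0,nI_{d-1})$. The component $\langle\Sigma,u\rangle$ equals $dt$ plus a sum of $n-d$ independent truncated normal variables with mean $-\Phi'(t)/\Phi(t)$. Its mean is thus $-d(g'_\rho(t)+o(1))$.

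By Chernoff bounds there is $c>0$ such that, for all $t$ near $r$, the event $\mathcal E=\{|\Sigma|^2\le(1+c)nd\}$ has conditional probability at most $e^{-cd}$. Choose a neighborhood of $r$ on which this holds and $g_\rho\le c/2$. The expected number of facets with height in this neighborhood, counted only on $\mathcal E$, tends to zero. Since $\PP(\mathcal E)\to1$, we get $r\notin\mathcal R_\rho$.
\end{proof}

\subsection{Fast regimes}

From now on $\ee=d/n\to0$ and $\Lambda=\ln(1/\ee)$. For $h\in(0,1)$ put $R=\sqrt{1-h^2}$. Theorems 11--13 of \cite{BO}, applied along subsequences, give
\begin{equation}\label{e:logF}
\ln F_{[-1,1]}\sim L_n:=\tfrac d2\ln\big(d(e^{2\Lambda/d}-1)\big).
\end{equation}
We have $d\ll L_n\ll d\Lambda$. Replacing $\Lambda$ by an equivalent sequence changes $L_n$ by a factor $1+o(1)$.

\subsubsection{Proof of Theorem \ref{thm:fast}: absence of facets}

Let $R^{d-1}=e^{-1}dn^{-d/(d-1)}$. By \eqref{e:F}, and by \eqref{e:cap} in dimension $(d-1)^2+1$,
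\[ F_{[h,1]}\le\Big(\frac{en}d\Big)^dR^{(d-1)^2}=\frac ed\to0 . \]
For the other end, let $\delta\in(0,1/2)$, $n'=\lceil\delta n\rceil$ and $n\sigma(h)=(1+2\delta)L_n$. Compare \eqref{e:F} for $n$ and for $n'$ points, and use \eqref{e:logF} for $n'$ points. This gives
\[ F_{[-1,h]}\le\binom nd\binom{n'}d^{-1}e^{-(n-n')\sigma(h)}e^{(1+o(1))L_{n'}}=e^{(1-(1-\delta)(1+2\delta)+o(1))L_n}\to0 . \]

\subsubsection{Proof of Theorem \ref{thm:fast}: existence of facets}

We plant a high facet or a large empty cap, and show that this changes the law of the sample by $o(1)$ in total variation. We treat two cases together, for fixed $a>1/e$ and $\delta\in(0,1)$:
\[ \text{(A)}\quad R^{d-1}=a\,d\,n^{-d/(d-1)},\quad m=d;\qquad\qquad\text{(B)}\quad n\sigma(h)=(1-\delta)L_n,\quad m=0 . \]
Put $r=\sqrt d\,h/R$ and $\tau=R^2/(dh)$. In both cases \eqref{e:cap} gives $d\ln(1/R)\sim\Lambda$, and
\[ 1\ll dh^2\le(2+o(1))\Lambda,\qquad r^2\ge(2-o(1))\Lambda,\qquad d\ln r\sim L_n,\qquad\sigma(h)\le\ee\Lambda . \]
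In case (A) we even have $\sigma(h)=o(\ee)$. Changing $h$ by $\eta\tau$ with $|\eta|\le1$ changes $R^{d-1}$ by a factor $1+O(|\eta|)$.

Let $h'=h+d^{-7}\tau$ in case (A) and $h'=h$ in case (B). Consider the intervals $S=[h,h']$, $T=(h',1]$ and $B=[0,d^{-1/2}]$. In case (B), $S$ and all quantities with an index $1$ below are omitted. Let $\nu$ be the law of $\langle X_1,u\rangle$. For $A\in\{S,T,B,-B\}$ put $\chi_A=1_A/\nu(A)$ and $\mu_A=\sqrt d\int x\chi_A\dint\nu$. By \eqref{e:cap},
\begin{equation}\label{e:tail}
\nu(dx^2>3\Lambda+t\mid A)\le e^{-t/3},\qquad t\ge0,
\end{equation}
so $\mu_A=O(\sqrt\Lambda)$. Define
\[ \varphi_1=\chi_S,\qquad\varphi_0=\frac{1-1_T}{1-\nu(T)}+\beta(\chi_{-B}-\chi_B),\qquad\mu_i=\sqrt d\int x\varphi_i\dint\nu, \]
where $\beta$ is chosen so that
\begin{equation}\label{e:balance}
m\mu_1+(n-m)\mu_0=0 .
\end{equation}
This weighting, in the spirit of \cite{AP}, removes the drift of the centroid which caused the gap in Theorem~\ref{thm:strict}. We have $\beta=O(\ee\Lambda^2)$. So $\varphi_0$ is a probability density with respect to $\nu$, it vanishes on $T$, and $\varphi_0=1-1_T+O(\ee\Lambda^2)$ uniformly.

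The planted sample is obtained as follows. Choose a uniform unit vector $u$ and a uniform $m$-subset $I$ of $\{1,\dots,n\}$. Then draw the points independently, with density $\varphi_1(\langle\cdot,u\rangle)$ for indices in $I$ and $\varphi_0(\langle\cdot,u\rangle)$ for the others. Let $W$ be the density of this sample with respect to the uniform one. We will show that $\EE W^2\to1$, which implies $\EE|W-1|\to0$.

Let $u,u'$ be independent uniform unit vectors, $\vartheta$ their angle and $q=\cos\vartheta$. The angle has density $c_d\sin^{d-2}\vartheta$, and $\PP(\vartheta\le t)\le\sin^{d-1}t$ for $t\le\pi/2$. Given $u$ and $u'$, put $K_{ij}=\EE[\varphi_i(\langle X_1,u\rangle)\varphi_j(\langle X_1,u'\rangle)]$. Let $Z$ be the size of the intersection of two independent uniform $m$-subsets. Then
\[ \EE W^2=\EE K(\vartheta),\qquad K(\vartheta)=\EE_Z\big[K_{11}^ZK_{10}^{2(m-Z)}K_{00}^{n-2m+Z}\big]. \]
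Hoeffding's comparison of sampling with and without replacement \cite[Theorem 4]{Hoe} gives
\begin{equation}\label{e:hoef}
\EE_Z\,\zeta^Z\le\exp\big(m^2(\zeta-1)/n\big),\qquad\zeta\ge0 .
\end{equation}

Put $\omega(\vartheta)=\exp(-\frac13r^2\tan^2\frac\vartheta2)$. The intersection of the caps of height $h$ around $u$ and $u'$ lies in a cap of height $h/\cos\frac\vartheta2$, and
\begin{equation}\label{e:half}
1-h^2/\cos^2\tfrac\vartheta2=R^2\big(1-\tfrac{r^2}d\tan^2\tfrac\vartheta2\big).
\end{equation}
By \eqref{e:cap}, this intersection has measure at most $\sigma(h)\omega(\vartheta)$. Therefore $K_{00}\le1+\sigma(h)\omega(\vartheta)+C\ee^2\Lambda^4$. Together with $K_{10}\le1+C\ee\Lambda^2$, this gives
\begin{equation}\label{e:crude}
K(\vartheta)\le\exp\big(Cd\ee\Lambda^4+n\sigma(h)\omega(\vartheta)\big)\,\EE_ZK_{11}^Z .
\end{equation}
The pair $(\langle X_1,u\rangle,\langle X_1,u'\rangle)$ has density
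\begin{equation}\label{e:joint}
\frac{c_dc_{d-1}}{\sin\vartheta}\Big(1-\frac{x^2+y^2-2qxy}{1-q^2}\Big)_+^{\frac{d-4}2}.
\end{equation}
For $x,y\ge h$, the bracket is at most the quantity \eqref{e:half}. In case (A) we also have $K_{11}\le1/\nu(S)$ and $\nu(S)\ge d^{-8}R^{d-1}$. With $\vartheta_*=\ee R^{2-d}$, we obtain
\begin{equation}\label{e:K11}
\ee K_{11}\le(1+O(d^{-7}))\,\vartheta_*\min\Big\{\frac{\omega(\vartheta)}{\sin\vartheta},\frac{d^8}R\Big\},\qquad\vartheta_*^d=R\,d\,a^{1-d}.
\end{equation}
In particular $\vartheta_*\le(1+o(1))/a$.

\begin{lemma}\label{l:large}
In both cases, $\EE[K(\vartheta);\,\vartheta\ge\pi/3]\le1+o(1)$.
\end{lemma}

\begin{proof}
For $\vartheta\ge\pi/3$ we have $\omega(\vartheta)/\sin\vartheta\le Ce^{-r^2/9}\le\ee^{1/5}$. By \eqref{e:hoef}, \eqref{e:crude} and \eqref{e:K11}, it follows that $\ln K(\vartheta)\le d\ee^{1/6}$. This proves the lemma if $n\ge d^8$.

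Assume $n\le d^8$, so that $\Lambda=O(\ln d)$. Since $\PP(|q|>1/\Lambda)\le e^{-(d-1)/(2\Lambda^2)}$, the same bound shows that the range $|q|>1/\Lambda$ contributes $o(1)$. Let $|q|\le1/\Lambda$, and put $\Delta=\Lambda^2(q^2+1/d)=O(1)$.

Let $\kappa(x,y)$ be the density \eqref{e:joint} divided by the product of its marginals, and let $w=1+dx^2+dy^2$. For $w\le\sqrt d$, Taylor's formula gives $\ln\kappa=qdxy+O(q^2w+w^2/d)$. Hence
\[ \kappa=1+qdxy+O\big((q^2+1/d)\,w^2e^{Cw/\Lambda}\big). \]
The region $w>\sqrt d$ has probability at most $e^{-c\sqrt d}$ under both the joint and the product law, while $\nu(A)\ge d^{-C}$ for each of our intervals $A$. Integrating and using \eqref{e:tail}, we get for any two of these intervals
\[ \EE\big[(\chi_A(\langle X_1,u\rangle)-1)(\chi_{A'}(\langle X_1,u'\rangle)-1)\big]=q\mu_A\mu_{A'}+O(\Delta). \]
The function $\varphi_0-1$ is a linear combination of the functions $\chi_A-1$ with coefficients $O(\ee\Lambda^2)$. Thus
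\[ K_{11}=1+q\mu_1^2+O(\Delta),\quad K_{10}=1+q\mu_1\mu_0+O(\ee\Lambda^2\Delta),\quad K_{00}=1+q\mu_0^2+O(\ee^2\Lambda^4\Delta), \]
and $\zeta=K_{11}K_{00}/K_{10}^2=1+q(\mu_1-\mu_0)^2+O(\Delta)$. By \eqref{e:hoef},
\begin{align*}
\ln K(\vartheta)&\le2m(K_{10}-1)+(n-2m)(K_{00}-1)+\frac{m^2}n(\zeta-1)\\
&=\frac qn\big(m\mu_1+(n-m)\mu_0\big)^2+O(d\ee\Lambda^4\Delta).
\end{align*}
The first term vanishes by \eqref{e:balance}, and the second is $o(1)(1+dq^2)$. Since $\EE e^{o(1)(1+dq^2)}\to1$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:small}
In both cases, $\EE[K(\vartheta);\,\vartheta\le\pi/3]\to0$.
\end{lemma}

\begin{proof}
Let $\vartheta_0$ be a small constant in case (A), and $\vartheta_0=r^{-1+\delta/2}$ in case (B). On $[\vartheta_0,\pi/3]$ we have $K(\vartheta)\le e^{o(d)}$, by \eqref{e:hoef}, \eqref{e:crude} and \eqref{e:K11}. This range has probability at most $(\sqrt3/2)^{d-1}$, so it contributes $o(1)$. In case (B), the remaining range contributes at most $\vartheta_0^{d-1}r^{(1-\delta+o(1))d}\to0$.

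In case (A), put $x=\ee K_{11}$. We have $\PP(Z=d-i)\le\binom di\frac{d!}{i!}(n-d)^{-(d-i)}$. By \eqref{e:crude} and Stirling's formula, the range $\vartheta\le\vartheta_0$ contributes at most
\[ e^{-d+o(d)}\sum_{i=0}^d\frac{d^{2i}}{(i!)^2}J_i,\qquad J_i=\int_0^{\vartheta_0}x^{d-i}\sin^{d-2}\vartheta\dint\vartheta . \]
Fix $b$ with $\max\{1,1/a\}<b<e$. By \eqref{e:K11}, $x\le b/\sin\vartheta$, so $J_i\le b^d\vartheta_0^{i-2}$ for $i\ge2$. The same estimate gives
\[ J_0\le C\vartheta_*^d\int_0^{\vartheta_0}\max\{\sin\vartheta,Rd^{-8}\}^{-2}\dint\vartheta\le Cd^9b^d, \]
and $J_1\le J_0+J_2$. As $\sum_iy^{2i}/(i!)^2\le e^{2y}$, the contribution is at most $(b/e)^de^{2d\sqrt{\vartheta_0}+o(d)}$. This tends to zero if $\vartheta_0$ is small enough.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:fast}]
By Lemmas~\ref{l:large} and~\ref{l:small}, every event which holds w.h.p.\ for the planted sample holds w.h.p.\ for the uniform one. In case (B), the planted sample leaves a cap of height $h>0$ empty, which forces $\Hmin\le h$. As $\delta$ is arbitrary, this completes the proof for $\Hmin$.

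In case (A), it remains to show that w.h.p.\ the planted points with index in $I$ span a facet of height $h+o(\tau)$. Write them as $x_iu+Y_i$ with $Y_i\in u^\perp$. The $Y_i$ are independent and rotation invariant, and $R/2\le|Y_i|\le R$.

Consider the $d\times d$ matrix with rows $(1,Y_i/R)$. Let $(v_0,v)$ be a unit vector orthogonal to all rows except the $i$th, chosen independently of $Y_i$. If $|v|\le1/2$, then $|v_0+\langle v,Y_i\rangle/R|\ge1/3$. Otherwise $\langle v,Y_i\rangle/R$ has a density bounded by $C\sqrt d$. So w.h.p.\ each row is at distance at least $d^{-2}$ from the span of the others, and the inverse matrix has norm at most $d^{5/2}$. Since $|x_i-h|\le d^{-7}\tau$, the affine hull of the $d$ points is
\[ \{xu+y:\ y\in u^\perp,\ x=h+b_0+\langle b_1,y\rangle\},\qquad\text{where }|b_0|\le d^{-4}\tau\text{ and }R|b_1|\le d^{-4}\tau . \]
Its distance to the origin is $(h+b_0)/\sqrt{1+|b_1|^2}=h+o(\tau)$.

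A point $xu+y$ of the sphere with $x\le h$ satisfies $|y|/R\le1+(h-x)/(d\tau)$. If it lies beyond the hyperplane, then $h-x\le d^{-4}\tau(1+|y|/R)$, and hence $h-x\le3d^{-4}\tau$. As $\varphi_0$ vanishes on $T$, the expected number of other sample points beyond the hyperplane is at most
\[ 2n\,\nu([h-3d^{-4}\tau,h'])=O(d^{-4}n\sigma(h))\to0 . \]
So w.h.p.\ the $d$ points span a facet, and $(1-\Hmax^2)^{(d-1)/2}\le(a+o(1))\,d\,n^{-d/(d-1)}$. Let $a$ decrease to $1/e$.
\end{proof}

\subsubsection{Proof of Corollary \ref{cor}}

Let $\rho_i$ tend to $0$ or to $\infty$, and put $n_i=d_i+\lceil\rho_id_i\rceil$. By Theorem~\ref{thm:lin}, we can let $d_i$ grow so fast that w.h.p.\ $\sqrt{d_i}\,\Hmin$ and $\sqrt{d_i}\,\Hmax$ approximate $r_-(\rho_i)$ and $r_+(\rho_i)$ to any prescribed accuracy. Along this sequence Theorem~\ref{thm:sub} or Theorem~\ref{thm:fast} applies. The corollary follows because, as $d\to\infty$ with $r$ and $\rho$ fixed,
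\[ (1-r^2/d)^{\frac{d-1}2}\to e^{-r^2/2},\qquad\sigma(r/\sqrt d)\to1-\Phi(r),\qquad d\big((1+\rho)^{2/d}-1\big)\to2\ln(1+\rho). \]

\end{document}
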